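\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\def\endproof{$\hfill \square$}

\begin{document}
\title{A short proof of Breuil's classification of $p$-divisible groups
over regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Let $R$ be a complete regular local ring whose residue
field is perfect of characteristic $p\geq 3$. We give a short proof of
the theorem of Vasiu--Zink and Lau that Breuil windows classify the
$p$-divisible groups over $R$. Like these authors, we start from Zink's
classification by Dieudonn\'e displays. We pass from displays to Breuil
windows by a matrix iteration which needs no crystals, divided powers or
deformation theory.

\section{Introduction}

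Fix a prime $p\geq 3$ and a perfect field $k$ of characteristic $p$. Put
\[
 \mathfrak{S}:=W(k)[[x_1,\ldots,x_m]],\qquad
 J:=(x_1,\ldots,x_m),\qquad \mathfrak{n}:=p\mathfrak{S}+J.
\]
Let $\sigma$ be the continuous endomorphism of $\mathfrak{S}$ which is the
Frobenius on $W(k)$ and sends each $x_i$ to $x_i^p$. For a module $M$ over
$\mathfrak{S}$ we write
$M^{(\sigma)}:=\mathfrak{S}\otimes_{\sigma,\mathfrak{S}}M$.

Let $E\in\mathfrak{S}$ be a power series whose constant term is $p$ times
a unit. Then $E\notin\mathfrak{n}^2$, and
\[
 R:=\mathfrak{S}/E\mathfrak{S}
\]
is a complete regular local ring with maximal ideal $\mathfrak{m}=JR$. The
rings of \cite{VZ} are the special case in which the variables are
$t_1,\ldots,t_r,u$ and $E=u^e+pb_{e-1}u^{e-1}+\dots+pb_0$, with
$b_i\in W(k)[[t_1,\ldots,t_r]]$ and $b_0$ a unit.

\begin{df}
A Breuil window relative to $\mathfrak{S}\to R$ consists of a finite free
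$\mathfrak{S}$-module $Q$ and a linear map $\phi:Q\to Q^{(\sigma)}$ with
$EQ^{(\sigma)}\subset\phi(Q)$. A morphism $(Q,\phi)\to(Q',\phi')$ is a
linear map $\alpha:Q\to Q'$ with $\phi'\alpha=\alpha^{(\sigma)}\phi$.
\end{df}

We give a new proof of the following theorem.

\begin{thm}\label{main}
There is an equivalence between the category of Breuil windows relative to
$\mathfrak{S}\to R$ and the category of $p$-divisible groups over $R$.
\end{thm}

For an Eisenstein polynomial in one variable this is a conjecture of
Breuil \cite{B}, which was settled by Kisin \cite{K}. Vasiu and Zink
\cite{VZ} proved it in the special case above, and Lau \cite{L2} proved it
for every $E$. The last two papers start from Zink's classification of
$p$-divisible groups by Dieudonn\'e displays, which are modules with extra
structure over a subring $\hat W(R)$ of $W(R)$. We start there too. Zink's
theorem holds without any regularity assumption and does not involve
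$\mathfrak{S}$; the problem is to descend from $\hat W(R)$ to
$\mathfrak{S}$.

In \cite{VZ} the descent uses the windows of \cite{Z3}, the crystals of
$p$-divisible groups, and two families of auxiliary rings. The simplest
earlier proof known to us is Lau's (\cite{L1}, \cite{L2}). He proves a
lifting theorem for windows over abstract frames. For each
$R/\mathfrak{m}^{a+1}\to R/\mathfrak{m}^a$ he then constructs two
intermediate frames, one of them from divided powers and logarithmic
coordinates, and identifies the deformations on both sides with lifts of
the Hodge filtration. Induction on $a$ and a limit of categories finish
the proof. Other routes go through crystalline Dieudonn\'e theory
\cite{CaLa} or prismatic Dieudonn\'e theory (\cite{ALB}, \cite{I}).

Our descent takes place over $R$ itself and uses none of these steps. It
rests on one elementary observation about the natural map
$\varkappa:\mathfrak{S}\to\hat W(R)$. Any finitely many Witt vectors whose
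components lie in $\mathfrak{m}$ and tend to zero belong to the first term
of a sequence of ideals $N_n$ which tends to zero and satisfies
\[
 N_n=\varkappa(J^{\nu_n})+VN_{n+1},\qquad \nu_n\to\infty .
\]
Suppose that a matrix over $\hat W(R)$ comes from $\mathfrak{S}$ up to an
error in $N_n$. The first summand of the error can be absorbed in
$\mathfrak{S}$, and the operator $V^{-1}$, which is built into a display,
moves the second summand into $N_{n+1}$. Repeating this step descends both
objects and morphisms. We quote only standard facts about Witt vectors and
the results of \cite{Z2} stated in section 3.

Several ingredients come from earlier work. The map $\varkappa$, the unit
$\tau$ and the functor of section 3 are those of \cite{VZ}. The
description of displays by matrices goes back to \cite{Z1} (see also
\cite{BP}), and the formalism of $\sigma_1$ is from \cite{L2}. To change
the basis repeatedly until a structure matrix has coefficients in
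$\mathfrak{S}$ is the method of Caruso and Liu \cite[Thm.~2.2.1]{CL}, who
use it to descend from Breuil's divided power ring. The action of $V^{-1}$
as a shift also underlies the lifting theorems of \cite{Z2} and \cite{L2},
and ideals of Witt vectors defined component by component occur for
instance in \cite{L3}. What we add is the sequence $N_n$ adapted to a
given matrix, and the remark that it makes the iteration converge in
$\hat W(R)$.

Theorem \ref{main} leads to a classification of finite flat commutative
group schemes of $p$-power order over $R$. For this deduction we refer to
\cite[\S 6]{VZ} and \cite{L2}.

\section{Breuil windows as matrices}

The following notation will serve for both $\mathfrak{S}$ and $\hat W(R)$.
Let $S$ be a ring with an endomorphism $\sigma$, an ideal $I$, a
$\sigma$-linear map $\sigma_1:I\to S$, and an element $\varepsilon\in I$
such that $\sigma_1(\varepsilon)=1$. For $y\in I$ we have
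$\sigma(y)=\sigma_1(\varepsilon y)=\sigma(\varepsilon)\sigma_1(y)$. Maps
and congruences apply to vectors and matrices entry by entry.

A \emph{type} is a pair $(d,c)$ of integers $\geq 0$; we write $h=d+c$.
Put
\[
 Q_{d,c}:=I^{\oplus d}\oplus S^c\subset S^h,\qquad
 \rho:Q_{d,c}\to S^h,\quad \rho(y,z):=(\sigma_1(y),\sigma(z)).
\]
The image of $\rho$ contains the standard basis. Given two types, we call
a block matrix $X=(X_{ij}):S^d\oplus S^c\to S^{d'}\oplus S^{c'}$
\emph{admissible} if it maps $Q_{d,c}$ into $Q_{d',c'}$, that is, if
$X_{12}\equiv 0 \bmod I$. In this case
\begin{equation}\label{Phi}
 \rho(Xv)=\Phi(X)\rho(v)\quad\text{with}\quad
 \Phi(X):=\begin{pmatrix}
 \sigma(X_{11})&\sigma_1(X_{12})\\
 \sigma(\varepsilon)\sigma(X_{21})&\sigma(X_{22})
 \end{pmatrix}
\end{equation}
for all $v\in Q_{d,c}$. This identity determines $\Phi(X)$, so $\Phi$
respects sums, products and identity matrices.

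We define a category $\mathcal{M}(S)$. An object is a type $(d,c)$
together with a matrix $A\in\GL_h(S)$. A morphism $A\to A'$ is an
admissible matrix $X$ such that
\begin{equation}\label{mor}
 XA=A'\Phi(X).
\end{equation}

For $S=\mathfrak{S}$ we take the ideal $E\mathfrak{S}$, the map
$\sigma_1(Es):=\sigma(s)$, and $\varepsilon:=E$.

\begin{lemma}\label{windows}
The category $\mathcal{M}(\mathfrak{S})$ is equivalent to the category of
Breuil windows relative to $\mathfrak{S}\to R$.
\end{lemma}
{\bf Proof:} To a type $(d,c)$ we attach $C:=\diag(E\cdot 1_d,1_c)$, and
likewise $C'$ to $(d',c')$. A matrix $X$ over $\mathfrak{S}$ is admissible
if and only if $U:=C'^{-1}XC$ has entries in $\mathfrak{S}$, and then
$\Phi(X)=\sigma(U)$. We send an object $B$ to the Breuil window
$(\mathfrak{S}^h,B^{-1}C)$ and a morphism $X$ to $U$.

A matrix $U$ over $\mathfrak{S}$ is a morphism between the Breuil windows
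of $B$ and $B'$ if and only if $B'^{-1}C'U=\sigma(U)B^{-1}C$, that is,
\[
 C'UC^{-1}=B'\sigma(U)B^{-1}.
\]
This equation forces $X=C'UC^{-1}$ to have entries in $\mathfrak{S}$, and
it is then the equation (\ref{mor}). So we have a fully faithful functor.

Let $(Q,\phi)$ be a Breuil window, and choose a basis of $Q$. Row and
column operations give invertible matrices $G,H$ with
$G\phi H=\diag(\phi_0,1_c)$ and $\phi_0\equiv 0\bmod\mathfrak{n}$. As $E$
kills the cokernel of $\phi_0$, there is a matrix $\psi$ with
$\phi_0\psi=E\cdot 1_d$. If $\psi v\equiv 0\bmod\mathfrak{n}$, then
$Ev\equiv 0\bmod\mathfrak{n}^2$, and so $v\equiv 0\bmod\mathfrak{n}$. Thus
$\psi$ is invertible. After replacing $H$ by $H\diag(\psi,1_c)$ we have
$G\phi H=C$. In the basis formed by the columns of $H$, the matrix of
$\phi$ is $\sigma(H)^{-1}\phi H=(G\sigma(H))^{-1}C$. Hence the functor is
essentially surjective. \endproof

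\section{The Dieudonn\'e display of a Breuil window}

We write $\sigma$ and $V$ for the Frobenius and the Verschiebung of
$W(R)$, so that $\sigma V=p$ and $\xi\cdot V\eta=V(\sigma(\xi)\eta)$. Since
$\mathfrak{S}$ has no $p$-torsion, there is a ring homomorphism
$\mathfrak{S}\to W(\mathfrak{S})$ whose $n$-th ghost component is
$\sigma^n$ (see \cite[\S 1]{Bo}). Let
\[
 \varkappa:\mathfrak{S}\to W(\mathfrak{S})\to W(R)
\]
be the composite. It commutes with $\sigma$, it sends $x_i$ to the
Teichm\"uller vector $[x_i]$, and the zeroth component of $\varkappa(s)$
is $s\bmod E$. The image of $\varkappa(s)$ in $W(k)$ is the constant term
of $s$.

Let $\hat W(\mathfrak{m})$ be the ideal of $W(R)$ formed by the Witt
vectors whose components lie in $\mathfrak{m}$ and tend to zero. Zink's
ring is
\[
 \hat W(R):=\varkappa(W(k))\oplus\hat W(\mathfrak{m})\subset W(R).
\]
It contains $\varkappa(\mathfrak{S})$, because
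$[x_i]\in\hat W(\mathfrak{m})$. We recall its basic properties from
\cite{Z2}; see also \cite[\S 5]{L2}. It is a local ring, complete and
separated for the topology defined by the ideals
$\hat W(R)\cap W(\mathfrak{m}^a)$. It is stable under $\sigma$ and, as
$p\geq 3$, under $V$. The kernel of the projection $\hat W(R)\to R$ is
$\hat I:=V\hat W(R)$.

\begin{df}
A Dieudonn\'e display over $R$ consists of a finite free
$\hat W(R)$-module $P$, a submodule $Q$, and $\sigma$-linear maps
$F:P\to P$ and $F_1:Q\to P$, such that:
\begin{enumerate}
\item[(i)] $\hat IP\subset Q$, and $P/Q$ is free over $R$;
\item[(ii)] $F_1(Q)$ generates $P$;
\item[(iii)] $F_1(V(\xi)x)=\xi F(x)$ for $\xi\in\hat W(R)$ and $x\in P$.
\end{enumerate}
Morphisms are the linear maps which respect $Q$, $F$ and $F_1$.
\end{df}

\begin{thm}[Zink \cite{Z2}]\label{zink}
Over a complete noetherian local ring with perfect residue field of
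characteristic $p\geq 3$, the category of Dieudonn\'e displays is
equivalent to the category of $p$-divisible groups.
\end{thm}

As $\varkappa(E)\in\hat I$, we can write $\varkappa(E)=V\tau$ with
$\tau\in\hat W(R)$. The image of $V\tau$ in $W(k)$ is $p$ times a unit.
Hence the image of $\tau$ is a unit, and so is $\tau$. For $S=\hat W(R)$
we apply the notation of section 2 to the ideal $\hat I$ and to
\[
 \sigma_1:=\tau^{-1}V^{-1},\qquad \varepsilon:=\varkappa(E).
\]
The maps $\sigma$ and $\sigma_1$ are continuous, and therefore $\Phi$ is
continuous.

\begin{lemma}\label{displays}
The category $\mathcal{M}(\hat W(R))$ is equivalent to the category of
Dieudonn\'e displays over $R$.
\end{lemma}
{\bf Proof:} To an object $A$ of type $(d,c)$ we attach
\[
 P:=\hat W(R)^h,\qquad Q:=Q_{d,c},\qquad F_1:=\tau A\rho,\qquad
 F(x):=F_1(V(1)x).
\]
Properties (i) and (ii) are clear, and (iii) holds because
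$\rho(V(\xi)x)=\xi\rho(V(1)x)$. Since $F_1$ determines $F$, a morphism
between two such displays is an admissible matrix $X$ with
$XA\rho=A'\rho X$. By (\ref{Phi}) this condition is equivalent to
(\ref{mor}).

Conversely, take any Dieudonn\'e display. By (i), and as $\hat W(R)$ is
local, $P$ has a basis $e_1,\ldots,e_h$ in which $Q=Q_{d,c}$. Let $A$ be
the matrix with the columns $F(e_i)$ for $i\leq d$ and $\tau^{-1}F_1(e_i)$
for $i>d$. Then $F_1=\tau A\rho$ by (iii), and $A$ is invertible by (ii).
\endproof

\medskip
We have $\varkappa^{-1}(\hat I)=E\mathfrak{S}$ and
$\sigma_1(\varkappa(Es))=\sigma(\varkappa(s))=\varkappa(\sigma_1(Es))$. So
a matrix $Y$ over $\mathfrak{S}$ is admissible if and only if
$\varkappa(Y)$ is, and then $\Phi(\varkappa(Y))=\varkappa(\Phi(Y))$. We
obtain a functor
\begin{equation}\label{functor}
 \varkappa:\mathcal{M}(\mathfrak{S})\longrightarrow\mathcal{M}(\hat W(R)).
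\end{equation}

\section{A sequence of ideals of $\hat W(R)$}

\begin{lemma}\label{chain}
Let $\Sigma$ be a finite subset of $\hat W(\mathfrak{m})$. There exist
integers $1=\nu_0\leq\nu_1\leq\cdots$ with $\nu_{n+1}\leq p\nu_n$ and
$\nu_n\to\infty$, and ideals $N_n$ of $\hat W(R)$, such that for all
$n\geq 0$:
\begin{enumerate}
\item[(a)] $\Sigma\subset N_0$ and $N_n\subset W(\mathfrak{m}^{\nu_n})$;
\item[(b)] $N_n=\varkappa(J^{\nu_n})+VN_{n+1}$, and $VN_{n+1}$ is an
ideal;
\item[(c)] every matrix $Z\equiv 0\bmod VN_{n+1}$ is admissible, and
$\Phi(Z)\equiv 0\bmod N_{n+1}$.
\end{enumerate}
\end{lemma}
{\bf Proof:} Let $\nu_0:=1$. For $i\geq 1$ let $\nu_i:=\nu_{i-1}+1$ if all
components of index $\geq i$ of all elements of $\Sigma$ lie in
$\mathfrak{m}^{\nu_{i-1}+1}$, and let $\nu_i:=\nu_{i-1}$ otherwise. By
induction, the components of index $\geq i$ lie in $\mathfrak{m}^{\nu_i}$.
As they tend to zero, $\nu_i\to\infty$. Thus (a) holds for
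\[
 N_n:=\{(y_0,y_1,\ldots)\in W(R)\mid
 y_i\in\mathfrak{m}^{\nu_{n+i}}\text{ for all }i\}
 \subset\hat W(\mathfrak{m}).
\]

Let $y,z\in N_n$ and $\xi\in W(R)$, and give $y_j$ and $z_j$ the weight
$p^j$. The $i$-th components of $y+z$ and of $\xi y$ are polynomials over
$R$ in the $y_j,z_j$ with $j\leq i$, homogeneous of weight $p^i$. Since
$\nu_{n+j}\geq p^{j-i}\nu_{n+i}$ for $j\leq i$, every monomial of weight
$p^i$ lies in $\mathfrak{m}^{\nu_{n+i}}$. So $N_n$ is an ideal. Because
$V$ shifts the components, $VN_{n+1}$ is the ideal $N_n\cap\hat I$.

The monomials which generate $J^{\nu_n}$ are sent by $\varkappa$ to
Teichm\"uller vectors in $N_n$. Hence $\varkappa(J^{\nu_n})\subset N_n$.
Given $y\in N_n$, lift $y_0\in\mathfrak{m}^{\nu_n}$ to $s\in J^{\nu_n}$.
Then $y-\varkappa(s)\in N_n\cap\hat I$, which proves (b). Finally, (c)
follows from $\sigma(V\eta)=p\eta$ and $\sigma_1(V\eta)=\tau^{-1}\eta$.
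\endproof

\section{Proof of Theorem \ref{main}}

By Lemmas \ref{windows} and \ref{displays} and Theorem \ref{zink}, it
remains to show that the functor (\ref{functor}) is an equivalence. The
letters (a), (b), (c) refer to Lemma \ref{chain}.

\subsection{Essential surjectivity}

Let $A_0$ be an object of $\mathcal{M}(\hat W(R))$, and let
$B_0\in\GL_h(W(k))\subset\GL_h(\mathfrak{S})$ be its image under
$\hat W(R)\to W(k)$. Apply Lemma \ref{chain} to the entries of
$A_0-\varkappa(B_0)$. Keeping the type fixed, we construct
$A_n\in\GL_h(\hat W(R))$ and $B_n\in\GL_h(\mathfrak{S})$ such that
\begin{equation}\label{approx}
 A_n\equiv\varkappa(B_n)\bmod N_n .
\end{equation}
Suppose that $A_n$ and $B_n$ are given. By (b) there is a matrix
$B_{n+1}\equiv B_n\bmod J^{\nu_n}$, necessarily invertible, with
$A_n\equiv\varkappa(B_{n+1})\bmod VN_{n+1}$. Put
\[
 g_n:=A_n\,\varkappa(B_{n+1})^{-1},\qquad
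 A_{n+1}:=\varkappa(B_{n+1})\,\Phi(g_n).
\]
Here $g_n\equiv 1\bmod VN_{n+1}$. By (c), $g_n$ is admissible and
$\Phi(g_n)\equiv 1\bmod N_{n+1}$. So $A_{n+1}$ is invertible and
(\ref{approx}) holds for $n+1$.

By construction $g_nA_{n+1}=A_n\Phi(g_n)$, and hence
\[
 (g_0\cdots g_n)\,A_{n+1}=A_0\,\Phi(g_0\cdots g_n).
\]
The $B_n$ converge $J$-adically to some $B\in\GL_h(\mathfrak{S})$, with
$B\equiv B_n\bmod J^{\nu_n}$. Thus $A_n\equiv\varkappa(B)$ and
$g_n\equiv 1$ modulo $N_n$. By (a), the $A_n$ converge to $\varkappa(B)$,
and the products $g_0\cdots g_n$ converge to a matrix
$g\equiv 1\bmod\hat I$. In the limit we get
$g\,\varkappa(B)=A_0\Phi(g)$. Since $g$ is invertible and $g^{-1}$ is
again admissible, $g$ is an isomorphism $\varkappa(B)\to A_0$.

\subsection{Full faithfulness}

Let $B$ and $B'$ be objects of $\mathcal{M}(\mathfrak{S})$. The morphisms
$B\to B'$ are the admissible matrices fixed by the additive map
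$T(Y):=B'\Phi(Y)B^{-1}$. For admissible $Y$ we have
\begin{equation}\label{contract}
 Y\equiv 0\bmod J^a\quad\Longrightarrow\quad T(Y)\equiv 0\bmod J^{pa}.
\end{equation}
Indeed, $\sigma(J^a)\subset J^{pa}$, and $Es\in J^a$ implies $s\in J^a$
because the constant term of $E$ is not zero.

If a morphism $Y$ satisfies $\varkappa(Y)=0$, then its constant term
vanishes. By (\ref{contract}) we get $Y\equiv 0\bmod J^{p^n}$ for all $n$,
so $Y=0$. Thus the functor is faithful.

Now let $X:\varkappa(B)\to\varkappa(B')$ be a morphism, and let $Y_0$ be
its image over $W(k)\subset\mathfrak{S}$. Apply Lemma \ref{chain} to the
entries of $X-\varkappa(Y_0)$. Suppose that we have a matrix $Y_n$ over
$\mathfrak{S}$ with $X\equiv\varkappa(Y_n)\bmod N_n$. By (b) there is a
matrix $Z_n$ over $\mathfrak{S}$ with
\[
 Z_n\equiv Y_n\bmod J^{\nu_n},\qquad
 X\equiv\varkappa(Z_n)\bmod VN_{n+1}.
\]
It is admissible because $X$ is. Put $Y_{n+1}:=T(Z_n)$. By (\ref{mor})
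and (c),
\[
 X-\varkappa(Y_{n+1})
 =\varkappa(B')\,\Phi(X-\varkappa(Z_n))\,\varkappa(B)^{-1}
 \equiv 0\bmod N_{n+1},
\]
so the construction continues.

We claim that $Z_{n+1}\equiv Z_n\bmod J^{\nu_n}$. For $n=0$ this holds
because $Z_0$ and $Z_1$ both have constant term $Y_0$. For $n\geq 1$,
induction, (\ref{contract}) and $\nu_n\leq p\nu_{n-1}$ give
\[
 Z_{n+1}-Z_n\equiv Y_{n+1}-Y_n=T(Z_n-Z_{n-1})\equiv 0\bmod J^{\nu_n}.
\]
Hence the $Z_n$ and the $Y_n$ have a common limit $Y$, with
$Y\equiv Y_n\bmod J^{\nu_n}$. Then $\varkappa(Y)\equiv X\bmod N_n$ for all
$n$, so $\varkappa(Y)=X$. In particular $Y$ is admissible. By
(\ref{contract}) we may pass to the limit in $Y_{n+1}=T(Z_n)$, which gives
$Y=T(Y)$. Thus the functor is full, and Theorem \ref{main} is proved.
\endproof

\begin{thebibliography}{CaLa}

\bibitem[ALB]{ALB} J. Ansch\"utz and A.-C. Le Bras, {\it Prismatic
Dieudonn\'e theory}, arXiv:1907.10525.

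\bibitem[Bo]{Bo} N. Bourbaki, {\it Alg\`ebre commutative}, Chapitre IX,
Masson, 1983.

\bibitem[B]{B} C. Breuil, {\it Sch\'emas en groupes et corps des normes},
unpublished manuscript, 1998.

\bibitem[BP]{BP} O. B\"ultel and G. Pappas, {\it $(G,\mu)$-displays and
Rapoport--Zink spaces}, arXiv:1702.00291.

\bibitem[CaLa]{CaLa} B. Cais and E. Lau, {\it Dieudonn\'e crystals and
Wach modules for $p$-divisible groups}, arXiv:1412.3174.

\bibitem[CL]{CL} X. Caruso and T. Liu, {\it Quasi-semi-stable
representations}, Bull. Soc. Math. France {\bf 137} (2009), 185--223;
arXiv:0709.2118.

\bibitem[I]{I} K. Ito, {\it Prismatic $G$-displays and descent theory},
arXiv:2303.15814.

\bibitem[K]{K} M. Kisin, {\it Crystalline representations and
$F$-crystals}, Algebraic geometry and number theory, Progr. Math.
{\bf 253} (2006), 459--496.

\bibitem[L1]{L1} E. Lau, {\it A note on Vasiu--Zink windows},
arXiv:0811.4545.

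\bibitem[L2]{L2} E. Lau, {\it Frames and finite group schemes over
complete regular local rings}, Doc. Math. {\bf 15} (2010), 545--569;
arXiv:0908.4588.

\bibitem[L3]{L3} E. Lau, {\it Dieudonn\'e theory over semiperfect rings
and perfectoid rings}, Compos. Math. {\bf 154} (2018), 1974--2004.

\bibitem[VZ]{VZ} A. Vasiu and Th. Zink, {\it Breuil's classification of
$p$-divisible groups over regular local rings of arbitrary dimension},
Adv. Stud. Pure Math. {\bf 58} (2010), 461--479; arXiv:0808.2792.

\bibitem[Z1]{Z1} Th. Zink, {\it The display of a formal $p$-divisible
group}, Ast\'erisque {\bf 278} (2002), 127--248.

\bibitem[Z2]{Z2} Th. Zink, {\it A Dieudonn\'e theory for $p$-divisible
groups}, Adv. Stud. Pure Math. {\bf 30} (2001), 139--160.

\bibitem[Z3]{Z3} Th. Zink, {\it Windows for displays of $p$-divisible
groups}, Moduli of abelian varieties, Progr. Math. {\bf 195} (2001),
491--518.

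\end{thebibliography}
\end{document}
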